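\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={16cm,22cm}]{geometry}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{descent}{Descent theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ad}{\mathbf{A}_k}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

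\title[A short proof of arithmetic purity for toric varieties]
{A short proof of arithmetic purity of strong approximation for complete toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a large class of complete toric varieties over a number field, S.~Chen proved that the smooth locus, minus any closed subset of codimension at least two, satisfies strong approximation with algebraic Brauer--Manin obstruction, with no place omitted. We give a short proof, valid for every smooth toric variety without nonconstant regular functions. After the usual descent step, it needs only weak approximation and one explicit rational curve.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Deleting a closed subset of codimension $\ge 2$ from a smooth variety over a number field $k$ leaves its Brauer group unchanged, but imposes conditions on its adelic points at infinitely many places. Wittenberg \cite[Question 2.11]{Wit} asked whether rational points can always meet these conditions.

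\begin{question}\label{q}
For smooth varieties over $k$, does strong approximation off a finite set $S$ of places survive the deletion of a closed subset of codimension $\ge 2$?
\end{question}

Cao, Liang and Xu \cite[Question 1.2]{CLX} formulated a version with Brauer--Manin obstruction. For $S\neq\emptyset$, affine spaces were treated by Cao and Xu \cite{CXa} and by Wei \cite{Wei}, who went on to smooth toric varieties without nonconstant units.

The case $S=\emptyset$ is different, because strong approximation then fails for the affine line. Chen \cite{Chen} settled it for the smooth locus of a complete normal toric variety, provided that the variety is simplicial or that its torus is split or anisotropic. Wei, Xu and Zhu \cite{WXZ} extended this to all smooth toric varieties whose regular functions are constant; with nothing deleted, that result is due to Santens \cite{San}. The proofs in \cite{Chen} and \cite{WXZ} pass from projective spaces to weighted projective spaces, then to their $k$-forms, and then to toric varieties.

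The simplest earlier proof that we know is Wang's \cite{Wang}. It descends to the Cox torsor and applies a scaled strong approximation theorem there \cite[Proposition 2.1]{Wang}. That theorem is proved by a Weil restriction to $\QQ$, a ramified covering that equalizes the weights, and a convexity argument at the real place. It also appeals twice to a purity theorem with sign conditions for affine space \cite[Proposition 4.6]{CXb}.

We show that none of these steps is needed. In particular, we use no earlier purity theorem, and not even strong approximation for the affine line.

\subsection{Notation and terminology}
Throughout, $k$ is a number field, $\bar k$ is an algebraic closure and $\Gamma_k=\Gal(\bar k/k)$. The symbols $k_v$, $\OO_v$, $\OO_S$ and $\Ad$ stand for the completions, their valuation rings, the $S$-integers and the adeles. Varieties are separated and geometrically integral, and $\Br_1(X)$ is the kernel of $\Br(X)\to\Br(X_{\bar k})$. For a $k$-torus $T$, a \emph{$T$-toric variety} is a normal $k$-variety containing $T$ as an open subset, to which the action of $T$ on itself extends. We use the description of toric varieties over $\bar k$ by fans \cite{CLS}.

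A \emph{box} in $U(\Ad)$ is a product $W=\prod_v W_v$ of nonempty open sets $W_v\subset U(k_v)$ such that $W_v=\mathcal U(\OO_v)$ for almost all $v$, where $\mathcal U$ is an integral model of the variety $U$. Boxes form a basis of the adelic topology.

\begin{definition}
A variety $U$ satisfies \emph{strong approximation with respect to} a set $B$ of Brauer classes if every box containing an adelic point orthogonal to $B$ meets $U(k)$. It satisfies \emph{strong approximation off} $S$ if every box with $W_v=U(k_v)$ for all $v\in S$ meets $U(k)$.
\end{definition}

We shall use two elementary facts. The first follows from spreading out and the valuative criterion, and the second from the implicit function theorem.
\begin{enumerate}
\item[(F1)] If $c\colon C\to U$ is a $k$-morphism with $C$ proper, and $W$ is a box, then $c(C(k_v))\subset W_v$ for almost all $v$.
\item[(F2)] If $U$ is smooth and $E\subsetneq U$ is closed, then $E(k_v)$ is nowhere dense in $U(k_v)$.
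\end{enumerate}

\subsection{Main results}
We give new proofs of two theorems.

\begin{theorem}\label{A}
Let $X$ be a smooth $T$-toric variety over $k$ with $H^0(X,\OO_X)=k$, for instance the smooth locus of any complete $T$-toric variety. For every closed subset $Z\subset X$ of codimension $\ge2$, the variety $X\setminus Z$ satisfies strong approximation with respect to $\Br_1(X)$.
\end{theorem}

\begin{theorem}\label{B}
Suppose that $T(k)$ is dense in $\prod_{v\notin S}T(k_v)$, where $S$ is a finite, possibly empty, set of places. If $X$ is a smooth complete $T$-toric variety and $Z\subset X$ is closed of codimension $\ge 2$, then $X\setminus Z$ satisfies strong approximation off $S$.
\end{theorem}

\begin{remark}
(1) Regular functions on the smooth locus of a normal variety extend to the whole variety, so they are constant if the variety is complete. Hence Theorem \ref{A} contains all three cases of \cite[Theorem 1.5]{Chen}. In the stated generality it is \cite[Theorem 1.2]{WXZ}.

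(2) Theorem \ref{B} is \cite[Theorem 1.6]{Chen}, where it is deduced from the first theorem. Our proof of it uses neither Brauer groups nor class field theory.

(3) Our contribution is Proposition \ref{key} and its proof, whose antecedents are described in Remark \ref{credit}. The reduction to that proposition follows \cite{Wei} and \cite{Wang}, and we claim no novelty for it.
\end{remark}

Section 2 contains the whole approximation argument. Section 3 recalls Cox coordinates and deduces both theorems.

\section{Approximation on quotients of weighted affine spaces}

Let $V$ be a finite-dimensional $k$-vector space, viewed as a variety, on which $\Gm$ acts linearly with positive weights. In a suitable basis the action is
\[
s*(y_1,\dots,y_d)=(s^{q_1}y_1,\dots,s^{q_d}y_d),\qquad q_i\ge1 .
\]
This formula makes sense for all $s\in\Aff^1$, and $0*y=0$.

\begin{proposition}\label{key}
Let $Y\subset V$ be a $\Gm$-stable open subset whose complement $F$ has codimension $\ge2$, and let $f\colon Y\to U$ be a $\Gm$-invariant morphism to a $k$-variety. Let $W\subset U(\Ad)$ be a box such that $W_v$ meets $f(Y(k_v))$ for every $v$. Then $W$ meets $U(k)$.
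\end{proposition}

\begin{proof}
Take any $P\in Y(k)$. By (F1), there is a nonempty finite set $S$ of places such that $f(P)\in W_v$ for $v\notin S$. Let $E$ be the Zariski closure of the image of
\[
F\times\Aff^1\to V,\qquad (z,s)\mapsto z-s*P .
\]
Since $F$ has codimension $\ge 2$, we have $E\ne V$. By the hypothesis and (F2), the open subsets $f^{-1}(W_v)\setminus E(k_v)$ of $V(k_v)$ are nonempty. Weak approximation gives a point $Q\in V(k)$ lying in them for all $v\in S$. As $Q\notin E$, we have $s*P+Q\in Y$ for all $s\in\bar k$.

It follows that $a*P+b*Q\in Y$ for every nonzero $(a,b)\in\bar k^2$: this point is $a*P$ if $b=0$, and $b*\bigl((a/b)*P+Q\bigr)$ otherwise. Rescaling $(a,b)$ moves it within its $\Gm$-orbit, so we obtain a $k$-morphism
\[
c\colon\PP^1\to U,\qquad (a:b)\mapsto f(a*P+b*Q).
\]
The open set $c^{-1}(W_v)\subset\PP^1(k_v)$ contains $(0:1)$ if $v\in S$, and $(1:0)$ if $v\notin S$. By (F1), it is all of $\PP^1(k_v)$ for almost all $v$. So weak approximation gives $r\in\PP^1(k)$ with $c(r)\in W_v$ for every $v$.
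\end{proof}

\begin{remark}\label{credit}
The idea of joining two rational points, each of which takes care of some of the places, comes from Wei's proof of \cite[Lemma 2.1]{Wei}. Wei uses an affine line, and so omits a place. Chen \cite{Chen} adapted the idea to projective space. Zhang \cite{Zhang} turned it into a general connecting lemma, which he applied to conics on complete intersections.

Rational curves that avoid a subset of codimension two in a complete toric variety were constructed over algebraically closed fields by Y.~Chen and Shokurov \cite{CS}. Closest to our curve is \cite[Lemma 5.1]{Wang}. There, in the setting of Proposition \ref{key} and by a similar dimension count, two prescribed points are joined by a curve of the form $a^2*P+(ab)*R+b^2*Q$. Wang uses this to classify rational points up to chains of rational curves, and not for approximation.

The observation made here is that curves alone prove the approximation statement. Moreover, $P$ may be arbitrary and $Q$ may be general, so a translate of the orbit closure of $P$ is already a suitable curve. Its image closes up inside $U$ at the point $f(P)$, which is why no place is lost.
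\end{remark}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{A}}\label{s:A}
Put $U=X\setminus Z$. Let $N$ be the cocharacter lattice of $T_{\bar k}$, let $\Sigma$ be the fan of $X_{\bar k}$, and let $(u_i)_{i\in I}$ be the primitive generators of its rays. The group $\Gamma_k$ acts on $N$ through a finite quotient and preserves $\Sigma$, so it permutes $I$. The next two lemmas are known (compare \cite[\S4]{Wang}), and we include their proofs.

\begin{lemma}\label{weights}
The $u_i$ span $N\otimes\QQ$, and $\sum_i q_iu_i=0$ for some positive integers $q_i$ that are constant on $\Gamma_k$-orbits.
\end{lemma}

\begin{proof}
A character $\chi$ with $\langle\chi,u_i\rangle\ge0$ for all $i$ has no pole on $X_{\bar k}$, so it is trivial. By duality of rational cones, every element of $N\otimes\QQ$ is therefore a nonnegative rational combination of the $u_i$. Applied to $-\sum_i u_i$, this gives a relation among the $u_i$ with all coefficients positive. Clear its denominators and add up its Galois conjugates.
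\end{proof}

Let $K$ be the \'etale $k$-algebra corresponding to the $\Gamma_k$-set $I$, and put
\[
M=\Res_{K/k}\Gm\ \subset\ V=\Res_{K/k}\Aff^1 .
\]
Thus $M$ acts linearly on $V$, and $V_{\bar k}=\Aff^I$. The map $\ZZ^I\to N$, $e_i\mapsto u_i$, defines a $k$-homomorphism $\pi\colon M\to T$. Let $G$ be its kernel. By Lemma \ref{weights}, $\pi$ is surjective and $s\mapsto(s^{q_i})_{i\in I}$ is a $k$-homomorphism $\Gm\to G$. Through it, $\Gm$ acts on $V$ with positive weights.

For $\sigma\in\Sigma$, let $Y_\sigma\subset\Aff^I$ be the open set where $y_i\ne0$ for all $i$ with $u_i\notin\sigma$. The union of the $Y_\sigma$ is Galois stable, so it defines an $M$-stable open subset $Y\subset V$. It contains every point with at most one zero coordinate, so $V\setminus Y$ has codimension $\ge2$.

\begin{lemma}[Cox \cite{Cox}]\label{cox}
The map $\pi$ extends to a $G$-torsor $f\colon Y\to X$, and $f(my)=\pi(m)f(y)$ for $m\in M$ and $y\in Y$.
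\end{lemma}

\begin{proof}
Since $M$ is dense in $Y$, an extension over $\bar k$ is automatically equivariant and defined over $k$. So we work over $\bar k$. Let $\sigma\in\Sigma$ and $J=\{i: u_i\in\sigma\}$. As $X$ is smooth, $(u_j)_{j\in J}$ is part of a basis of $N$. Hence the affine chart of $\sigma$ is $X_\sigma=\Aff^J\times T'$ for a torus $T'$, and $\pi$ extends to a map
\[
Y_\sigma=\Aff^J\times\Gm^{I\setminus J}\to\Aff^J\times T',\qquad
(y,z)\mapsto(y\,\alpha(z),\beta(z)),
\]
where $\alpha$ and $\beta$ are homomorphisms of tori and $\beta$ is surjective. In the coordinates $(y\,\alpha(z),z)$ this map is $\mathrm{id}\times\beta$, a torsor under $G\cong\ker\beta$. These torsors glue, because $Y_\sigma\cap Y_\tau=Y_{\sigma\cap\tau}$ and $X_\sigma\cap X_\tau=X_{\sigma\cap\tau}$.
\end{proof}

For $t\in T(k)$, the map $f_t\colon Y\to X$, $y\mapsto t\cdot f(y)$, is flat and $\Gm$-invariant. So $f_t^{-1}(U)$ is a $\Gm$-stable open subset of $V$ with complement of codimension $\ge2$. Proposition \ref{key}, applied to $f_t\colon f_t^{-1}(U)\to U$, shows that a box $W\subset U(\Ad)$ meets $U(k)$ as soon as some $t\in T(k)$ satisfies
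\begin{equation}\label{crit}
W_v\cap f_t(Y(k_v))\neq\emptyset\quad\text{for every place } v.
\end{equation}

The Brauer--Manin condition serves only to supply $t$. We use the following form of the theorem of Colliot-Th\'el\`ene and Sansuc \cite{CTS} and Skorobogatov \cite[Theorem 6.1.2]{Sko}, which is a consequence of Poitou--Tate duality.

\begin{descent}
Let $X$ be a smooth $k$-variety with $\bar k[X]^\times=\bar k^\times$, and let $f\colon Y\to X$ be a torsor under a $k$-group $G$ of multiplicative type. If $(x_v)\in X(\Ad)$ is orthogonal to $\Br_1(X)$, then the classes of the fibres $f^{-1}(x_v)$ in $H^1(k_v,G)$ all come from a single class in $H^1(k,G)$.
\end{descent}

Let $W\subset U(\Ad)$ be a box containing a point $(x_v)$ orthogonal to $\Br_1(X)$, and fix embeddings $\bar k\subset\bar k_v$. By the descent theorem, there are a cocycle $(g_\gamma)$ of $\Gamma_k$ with values in $G(\bar k)$ and points $y_v\in Y(\bar k_v)$ such that
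\[
f(y_v)=x_v,\qquad \gamma(y_v)=g_\gamma\, y_v\quad\text{for all }\gamma\in\Gal(\bar k_v/k_v).
\]
Shapiro's lemma and Hilbert's Theorem 90 give $H^1(k,M)=0$, so $g_\gamma=\gamma(m)m^{-1}$ for some $m\in M(\bar k)$. Then $t=\pi(m)$ lies in $T(k)$, the point $m^{-1}y_v$ lies in $Y(k_v)$, and $f_t(m^{-1}y_v)=x_v\in W_v$. Thus \eqref{crit} holds. \qed

\subsection{Proof of Theorem \ref{B}}
Keep the notation of \S\ref{s:A}, and let $W\subset U(\Ad)$ be a box with $W_v=U(k_v)$ for $v\in S$. Again it suffices to find $t\in T(k)$ satisfying \eqref{crit}.

Since $X$ is smooth and complete, the generators of a maximal cone of $\Sigma$ form a basis of $N$. So $\ZZ^I\to N$ is surjective, and $G$ is a torus. For some finite set $S_0$ containing the infinite places, $f$ extends to a torsor under an $\OO_{S_0}$-torus $\mathcal G$ over a proper $\OO_{S_0}$-model $\mathcal X$ of $X$. For $v\notin S_0$ we have $X(k_v)=\mathcal X(\OO_v)$, and $H^1(\OO_v,\mathcal G)=0$ by Lang's theorem and Hensel's lemma. Hence $f(Y(k_v))=X(k_v)$ for $v\notin S_0$.

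By (F2) and the hypothesis on $T$, we can choose $t\in T(k)$ lying in $W_v$ for all $v\in S_0\setminus S$. Then \eqref{crit} holds for $v\in S_0\setminus S$, because $t=f_t(1)$. It holds for $v\notin S_0$, because $f_t(Y(k_v))=X(k_v)$. Finally, it holds for $v\in S$, because the dense open subset $f_t^{-1}(U)$ of $V$ has a $k$-point. \qed

\end{document}
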